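\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tops}{\mathrm{Top}}

\begin{document}
\title{Balanced School Choice without Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how equally a deterministic, efficient, and group strategy-proof mechanism can treat $n$ students when the designer knows only that they are ex-ante alike and that their first choices are not nearly unanimous. There is a threshold at school size $\sqrt n$. With $q$ seats per school, the smallest worst-case imbalance is $1/q$, up to logarithmic factors, when $q\ll\sqrt n$, and $e^{-\Theta(q)}$ when $q\gg\sqrt n\log n$. The upper bounds hold for arbitrary capacities of at least $q$. They are attained by mechanisms that give each individual student almost exactly the prospects she has under random serial dictatorship. A polynomial bound holds even if students are not ex-ante alike. The imbalance of Top Trading Cycles, in contrast, does not vanish.
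\end{abstract}

\section{Introduction}

We study the assignment of students to schools by an authority that must publish its mechanism in full and cannot hold a lottery afterwards. We ask how close to equal the students' prospects can be if the mechanism is to be efficient and group strategy-proof. Our main result is that when schools have somewhat more than $\sqrt n$ seats, where $n$ is the number of students, one deterministic mechanism reproduces the prospects of every student under random serial dictatorship up to an exponentially small error. It does so simultaneously for a large class of distributions of preferences. With much smaller schools this is impossible.

Think of a district in which half of the families are expected to apply to a school that has room for a tenth of them. A lottery over the order of choice gives each applicant about one chance in five. Once the order is drawn, however, some students are sure to be admitted and others have almost no hope. Top Trading Cycles (TTC) has the same feature, because somebody has the top priority at the popular school. \citet{PS11} report that officials in New York City worried about how parents would perceive the result of such a draw.

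\citet{LV21} formalize this concern for house allocation, where each school has one seat. They call a mechanism \emph{balanced} if, under the uniform distribution on preference profiles, all agents have the same distribution of the rank of their allotment. They prove that, apart from a three-agent exception, TTC from individual endowments is the only balanced mechanism that is efficient and group strategy-proof. They leave open whether some mechanism is optimal for this criterion, or at least improves on TTC, when schools have different capacities, and when the distribution of preferences is not symmetric across objects.

We address both questions together. Our starting point is that reported preferences are themselves random. The district could let a few students choose first and use their choices as the lottery number that orders everybody else. These students, whom we call jurors, get their first choices and have no reason to lie. The difficulty is that jurors are privileged, so they too should be drawn by lottery, and that lottery would need jurors of its own. We break this circle by letting the jury certify itself. We list a family of possible juries, each with a pattern of first choices, in such a way that exactly one of the patterns occurs at any profile. No student need belong to all juries. Indeed, we can make each student very unlikely to serve.

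Theorem~\ref{Th:main} states what these mechanisms achieve and shows that little more can be achieved. Let $q$ be the smallest capacity, and suppose that no school is the first choice of more than a fraction $1-\delta$ of the population. The imbalance can always be held to $O(\log^2 n/(\delta q))$, and to $e^{-\Omega(\delta q)}$ once $q$ exceeds a constant times $\sqrt{n/\delta}\log n$. When the two smallest schools are of comparable size, the first rate is optimal up to logarithmic factors below the threshold, and the second is optimal up to the constant in the exponent. Theorem~\ref{Th:indep} allows each student to draw her preferences from a different distribution. The gain over TTC is large even under the uniform distribution. With two schools of sizes $n/3$ and $2n/3$, the imbalance of TTC is at least $1/6-o(1)$ for any priorities, while ours is $e^{-\Omega(n)}$.

Efficient and group strategy-proof mechanisms are usually described by means of property rights. With one seat per school and at least four students, each such mechanism makes some student the owner of a seat \citep{PU17,Bade20}. The standard constructions for larger schools also rest on trading from priorities or control rights \citep{AS03,PU11}, although \citet{Klaus26} shows with a five-agent example that the classical characterizations of TTC fail with identical houses. Our mechanisms need no owners. A second line of work proves that different mechanisms are equivalent to random serial dictatorship after the agents' roles are randomized \citep{Knuth96,AS98,PS11,Bade20}, or that they produce similar anonymous statistics \citep{Pycia19}. Those results average over roles or over students. Ours hold for each student under a fixed mechanism. Balancedness for general distributions is the order symmetry of \citet{FPW21}, who establish it for TTC under symmetric distributions.

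Agents' reports have been used in place of coins before. \citet{Agg05} derandomize auctions by means of the other bidders' bids. \citet{Walsh23} asks students for additional numbers and relies on a mixed Nash equilibrium. The name jury mechanism is used by \citet{NP24} for a different device, in which a fixed group of agents who cannot win choose a winner among the others. In the language of complexity theory, our families of juries are subcube partitions, which are known to be more powerful than decision trees \citep[see][]{KRS15}.

At the technical level the closest work is \citet{BSW05}. They use coalescing walks on a cyclically layered graph to construct a function that a randomized algorithm can evaluate while reading each input with small probability. Lemma~\ref{Lem:walk} borrows this construction. What we add is that the starting layer is selected by the input instead of by a coin, and that the number of inputs used is small in the worst case. Our first lower bound adapts their argument of intersecting two independent runs, which also underlies the load bound for quorum systems of \citet{NW98}. We extract random numbers from first choices by the ranking method of \citet{Elias72}.

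Sec.~\ref{Sec:model} sets up the model, Sec.~\ref{Sec:results} contains the theorems and their proofs, and Sec.~\ref{Sec:concl} discusses their scope.

\section{Model}\label{Sec:model}

\subsection{Environment}

There is a set of students $N:=\{1,\dots,n\}$ and a set $H$ of at least two schools. School $x$ has $q_x\geq1$ seats, and $\sum_x q_x=n$. We write $q$ for the smallest capacity and $\bar q$ for the sum of the two smallest capacities. Thus $q\le n/2$. Each student $i$ has a strict preference $R_i\in\Rcal$ over $H$, with first choice $\tops(R_i)$. A matching assigns each student to a school and respects capacities. A submatching $\nu$ does so for a subset $N_\nu$ of the students. A mechanism $f$ maps each profile $R\in\Rcal^N$ to a matching, in which $i$ is assigned to $f(R)_i$. Mechanisms are always deterministic.

Given an order $\sigma$ of $N$, the serial dictatorship $SD_\sigma$ lets students take, in that order, their best school with a vacant seat. The first $q$ students always get their first choices. Random serial dictatorship, $RSD$, draws $\sigma$ uniformly and independently of $R$.

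A prior is a distribution $P$ on $\Rcal^N$. It is exchangeable if it is invariant under permutations of the students. Fix $\delta\in(0,1/4]$. A distribution on $\Rcal$ is \textbf{$\delta$-diverse} if no school is ranked first with probability greater than $1-\delta$. Let $\Pcal_\delta$ be the set of all mixtures of priors of the following two kinds:
\begin{enumerate}
\item preferences are drawn independently from a common $\delta$-diverse distribution;
\item a fixed list of $n$ preferences, whose empirical distribution is $\delta$-diverse, is dealt to the students in uniformly random order.
\end{enumerate}
These priors are exchangeable. They include the uniform prior, and they allow schools to differ in popularity and preferences to be correlated through common shocks. Let $\Ical_\delta$ be the set of mixtures of priors under which preferences are independent and each student has her own $\delta$-diverse distribution.

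\subsection{Axioms}

A mechanism is \textbf{efficient} if its outcome is never Pareto dominated by another matching. It is \textbf{group strategy-proof} if at no profile can a set of students change their reports so that all of them are weakly better off and one of them is strictly better off.

The \textbf{imbalance} of $f$ under $P$ is
\[
B(f,P):=\max_{i,j,k}\big|P(f(R)_i\text{ is in the top $k$ of }R_i)-P(f(R)_j\text{ is in the top $k$ of }R_j)\big|.
\]
Balancedness in the sense of \citet{LV21} says that $B(f,P)=0$ for the uniform prior.

Our positive results use a more demanding measure. The \textbf{distance from the lottery}, $D(f,P)$, is the maximum over $i\in N$ of the total variation distance between the laws of $(R_i,f(R)_i)$ and $(R_i,RSD(R)_i)$ when $R$ has law $P$. It is convex in $P$. If $P$ is exchangeable, the second law is the same for all students, so
\[
B(f,P)\le 2D(f,P).
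\]

\section{Results}\label{Sec:results}

We begin with the class of mechanisms that delivers all our upper bounds.

\textbf{Jury mechanisms.} A profile \emph{agrees} with a submatching $\nu$ if each $i\in N_\nu$ ranks $\nu_i$ first. A \emph{jury system} is a set of submatchings, called juries, such that each profile agrees with exactly one of them. A jury mechanism is given by a jury system and, for each jury $\nu$, an order $\sigma_\nu$ of $N$ that begins with $N_\nu$. At a profile $R$ that agrees with $\nu$ it selects $SD_{\sigma_\nu}(R)$. In particular, each juror gets her first choice. Example~\ref{Ex:jury} below describes a small instance.

\begin{theorem}\label{Th:main}
There is an absolute constant $C$ such that the following hold for all capacities and all $\delta\in(0,1/4]$.
\begin{enumerate}
\item[(i)] There is an efficient and group strategy-proof mechanism $f$, computable in polynomial time, such that
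\[
D(f,P)\le C\left(\frac{\ln^2n}{\delta q}+\frac{\ln n}{\sqrt{\delta n}}\right)\quad\text{for all }P\in\Pcal_\delta.
\]
\item[(ii)] If $\delta q^2\geq Cn\ln^2n$, there is an efficient and group strategy-proof mechanism $f$ such that
\[
D(f,P)\le e^{-\delta q/30}\quad\text{for all }P\in\Pcal_\delta.
\]
\item[(iii)] For each group strategy-proof mechanism $f$ there is an i.i.d.\ prior $P\in\Pcal_\delta$ such that
\[
B(f,P)\geq\max\left\{\frac1{2+2\delta\bar q}-\frac{\bar q}{n},\ e^{-18\delta\bar q}\right\}.
\]
\end{enumerate}
\end{theorem}

When the condition in (ii) fails, the bound in (i) is $O(\ln^2n/(\delta q))$. To compare the bounds, suppose that $\bar q=O(q)$ and $\delta q\geq1$, and let $\beta$ be the minimum of $\sup_{P\in\Pcal_\delta}B(f,P)$ over all efficient and group strategy-proof mechanisms. Then
\[
\begin{array}{ll}
\Omega\big(1/(\delta q)\big)\le\beta\le O\big(\ln^2n/(\delta q)\big)&\text{if }4\bar q(1+\delta\bar q)\le n,\\[4pt]
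\beta=e^{-\Theta(\delta q)}&\text{if }\delta q^2\geq Cn\ln^2n.
\end{array}
\]
For house allocation, (iii) gives $\beta\geq1/3-2/n$. Thus no group strategy-proof mechanism is even approximately balanced over $\Pcal_\delta$ in that model.

If students are not ex-ante alike, even $RSD$ gives them different distributions of ranks. One can still ask that each of them obtain what the lottery would give her.

\begin{theorem}\label{Th:indep}
There is an absolute constant $C$ such that for all capacities and all $\delta\in(0,1/4]$ some efficient and group strategy-proof mechanism $f$ satisfies
\[
D(f,P)\le C\sqrt{\kappa/\delta}\,\ln n\quad\text{for all }P\in\Ical_\delta,\qquad\text{where }\kappa:=\sum_{x\in H}1/q_x.
\]
\end{theorem}

Since $\kappa\le n/q^2$, this bound vanishes when $q\gg\sqrt{n/\delta}\ln n$, which is the threshold in Theorem~\ref{Th:main}(ii).

We prove the theorems through a sequence of lemmas. Three elementary facts are used repeatedly.
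\begin{enumerate}
\item[(F1)] If a distribution on $H$ gives no school mass above $1-\gamma$, where $\gamma\le1/3$, then $H$ splits into two groups of mass at least $\gamma$ each. (Take one school of mass at least $\gamma$ if there is one. Otherwise add schools until their mass first reaches $\gamma$.)
\item[(F2)] In sampling with or without replacement, a number of successes with mean $\lambda$ is below $\lambda/2$ with probability at most $e^{-\lambda/8}$. This is the Chernoff bound, which holds without replacement by Theorem~4 of \citet{Hoeffding63}.
\item[(F3)] A sequence of schools with at least $k$ terms in each of two disjoint groups has at least $2^k$ distinct rearrangements. (Pair terms from the two groups and swap any set of pairs.)
\end{enumerate}

\begin{lemma}\label{Lem:gsp}
Jury mechanisms are efficient and group strategy-proof.
\end{lemma}

\begin{proof}
Each outcome is that of a serial dictatorship, so it is efficient. Suppose that a group changes the true profile $R$ to $R'$ and that the outcome changes. Let $\nu$ and $\nu'$ be the respective juries. If $\nu=\nu'$, the first student in $\sigma_\nu$ whose school changes faces the same vacancies at both profiles. Hence she has lied and is worse off. If $\nu\neq\nu'$, no profile agrees with both, so there is $i\in N_\nu\cap N_{\nu'}$ with $\nu_i\neq\nu'_i$. This student has lied, and she gets $\nu'_i$ instead of her true first choice $\nu_i$. In both cases a member of the group loses.
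\end{proof}

The next lemma removes the prior from the problem. A jury system has \emph{size} $a$ if all its juries have $a$ members. The \emph{content} of a jury, or of a sequence of $a$ schools, is the vector $c=(c_x)_{x\in H}$ that counts how often each school appears. Let $M(c):=a!/\prod_xc_x!$. For a jury mechanism of size $a$, let $\pi_c(i,k)$ be the fraction of the juries of content $c$ whose order puts student $i$ in position $k$, and let
\[
e(c):=\max_{i\in N}\sum_{k>q}\left|\pi_c(i,k)-\frac1n\right|\le2 .
\]

\begin{lemma}\label{Lem:count}
In a jury system of size $a\le q$ there are exactly $M(c)$ juries of content $c$. If $f$ is a jury mechanism based on it and $P$ is exchangeable, then
\[
D(f,P)\le\sum_cP(c)\,e(c),
\]
where $P(c)$ is the probability that the first choices of students $1,\dots,a$ have content $c$.
\end{lemma}

\begin{proof}
Let first choices be independent with a common distribution $(p_x)_{x\in H}$, and write $c(\nu)$ for the content of $\nu$. Exactly one jury occurs, so $\sum_\nu\prod_xp_x^{c_x(\nu)}=1$. The left side is a homogeneous polynomial of degree $a$ that equals one on the simplex. Hence it is $(\sum_xp_x)^a$, and comparing coefficients gives the count. Under an exchangeable prior, each jury of content $c$ therefore has probability $P(c)/M(c)$, and together they have probability $P(c)$.

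Fix $E\subseteq\Rcal\times H$ and let $\phi(R_i,x):=1_E(R_i,x)-1_E(R_i,\tops(R_i))$. Condition on a jury $\nu$ of content $c$, and let $j$ be the student in position $k$ of $\sigma_\nu$. If $k\le q$, then $\phi(R_j,f(R)_j)=0$. If $k>q$, rename the students so that the jurors are $1,\dots,a$, sorted by their first choices, and every other student is named by her position. This does not change $P$, and the order among jurors does not affect the outcome. So the conditional expectation of $\phi(R_j,f(R)_j)$ is a number $\gamma(c,k)\in[-1,1]$ that depends neither on $\nu$ nor on the mechanism. Thus
\[
P\big((R_i,f(R)_i)\in E\big)=P\big((R_i,\tops(R_i))\in E\big)+\sum_cP(c)\sum_{k>q}\pi_c(i,k)\gamma(c,k).
\]
Each $SD_\sigma$ is a jury mechanism of size $a$ whose jurors are always the first $a$ students of $\sigma$. Averaging over $\sigma$ shows that the same formula holds for $RSD$ with $1/n$ in place of $\pi_c(i,k)$. Subtracting the two formulas proves the lemma.
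\end{proof}

We now need juries that are small and that rarely contain any given student. We first solve this problem for idealized inputs. Let $w\geq2$ be an integer and define
\[
L:=\lceil6w\ln w\rceil,\qquad V:=\Z_L\times\{1,\dots,w\},\qquad\Theta:=\{1,\dots,w\}\times\Z_L\times\Z_n .
\]
Elements of $V$ are \emph{cells}, and the cells with first coordinate $t$ form \emph{layer} $t$. Each cell $v$ holds a \emph{code} $\theta_v=(\theta^1_v,\theta^2_v,\theta^3_v)\in\Theta$. A \emph{procedure} reads codes one at a time, and decides from the codes read so far which cell to read next or whether to stop.

\begin{lemma}\label{Lem:walk}
There are maps $A:\Theta^V\to2^V$ and $u:\Theta^V\to\Z_n$, computable in polynomial time, with the following properties.
\begin{enumerate}
\item[(a)] If $\theta'$ coincides with $\theta$ on $A(\theta)$, then $A(\theta')=A(\theta)$ and $u(\theta')=u(\theta)$. Hence the sets $\{\theta':\theta'=\theta\text{ on }A(\theta)\}$, which we call \emph{cubes}, partition $\Theta^V$.
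\item[(b)] $1\le|A(\theta)|\le5L$ for all $\theta$. Moreover, there are $L+1$ procedures such that each cube is the set of inputs that produce a given complete run of one of them.
\item[(c)] If $\theta$ is uniform, each cell belongs to $A(\theta)$ with probability at most $3/w$, and $u(\theta)$ is uniform and independent of $A(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let each cell $v$ of layer $t$ point to the cell $(t+1,\theta^1_v)$. Fix $t$. Let $W_0$ be layer $t$, and let $W_{s+1}$ be the set of cells to which the cells in $W_s$ point. Call $t$ \emph{narrow} if $\sum_{s<L}|W_s|<2L$. In this case some $W_s$ with $s<L$ is a singleton, so $W_L$ is a single cell $v^*$ of layer $t$. The walk that follows the pointers from $v^*$ is then a cycle $Z$ of length $L$, contained in $W_0\cup\dots\cup W_{L-1}$. Any walk reaches layer $t$ within $L-1$ steps and is at $v^*$ after $L$ more steps. So $Z$ is the only cycle, and every walk is on $Z$ from step $2L-1$ on.

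\emph{Test $t$} is the procedure that reads the cells of $W_0,\dots,W_{L-1}$ in turn, stopping early if it has read $2L$ cells. It \emph{passes} if $t$ is narrow and $\sum_{v\in Z}\theta_v^2=t$ in $\Z_L$. Whether it passes is determined by the codes it reads.

The \emph{default procedure} follows the walk from cell $(0,1)$ and reads the cells visited at steps $0,\dots,3L-1$. It lets $\hat t$ be the sum of $\theta_v^2$ over the last $L$ of these steps, and then runs test $\hat t$. If test $t$ passes, these last $L$ steps traverse $Z$, so $\hat t=t$. Consequently at most one test passes, and no test passes if test $\hat t$ does not.

If a test passes, let $A(\theta)$ be the set of cells read by that test. Otherwise let $A(\theta)$ be the set of cells read by the default procedure. Let $u(\theta):=\sum_{v\in A(\theta)}\theta_v^3$. Suppose that $\theta'=\theta$ on $A(\theta)$. In the first case the same test has the same run at $\theta'$ and passes. In the second case the default procedure has the same run at $\theta'$, so no test passes there. This proves (a) and (b).

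Now let $\theta$ be uniform. The claim about $u$ holds because $A$ is nonempty and does not depend on the third coordinates of the codes. Fix $t$ and let $X_s:=|W_s|$. For $s<L$, the pointers of layer $t+s$ are independent of $W_0,\dots,W_s$. Given these sets, with $X_s=k\le w$, the expectation of $X_{s+1}$ is
\[
w\left(1-(1-1/w)^k\right)\le k-\frac1w\binom k2+\frac1{w^2}\binom k3\le k-\frac{k(k-1)}{3w}\le k\,e^{-(k-1)/(3w)}.
\]
Thus $X_s\exp\big(\sum_{r<s}(X_r-1)/(3w)\big)$, for $s=0,\dots,L$, is a supermartingale that starts at $w$. If $t$ is not narrow, its final value is at least $e^{L/(3w)}\geq w^2$. So $t$ is narrow with probability at least $1-1/w$. Given pointers for which $t$ is narrow, test $t$ passes with probability $1/L$. Summing over $t$, some test passes with probability at least $1-1/w$.

Finally, let $v$ be a cell in layer $t+s$, with $0\le s<L$. By symmetry among the cells of a layer, the probability that test $t$ passes and reads $v$ is $\E[X_s1_{\{t\text{ narrow}\}}]/(wL)$. This number depends on $s$ but not on $t$. For fixed $v$, as $t$ ranges over $\Z_L$, $s$ takes each value once. Hence $v$ is read by a passing test with probability at most $2L/(wL)=2/w$. Adding the probability that no test passes gives (c).
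\end{proof}

We obtain the codes from the first choices of blocks of students. Let
\[
b:=\lceil100\ln n/\delta\rceil,\qquad d:=5Lb,\qquad a:=\lfloor q/2\rfloor .
\]
If $2\le w\le n$, then $L\le7w\ln n$ and $b\le101\ln n/\delta$, so
\begin{equation}\label{Eq:d}
d\le4000\,w\ln^2n/\delta .
\end{equation}
Call the integer $w$ \emph{admissible} if
\begin{equation}\label{Eq:adm}
2\le w\le10^{-5}\min\left\{\frac{\delta q}{\ln^2n},\frac{\sqrt{\delta n}}{\ln n}\right\}.
\end{equation}
In that case (\ref{Eq:d}) gives $d\le q/3\le a$ and $wLb\le n$.

\textbf{The cyclic jury mechanism.} Given an admissible $w$, assign disjoint blocks of $b$ students to the $wL$ cells. For each block, list its members' first choices, compute the lexicographic rank of this sequence among its distinct rearrangements, and reduce it modulo $|\Theta|$. Under a fixed numbering of $\Theta$, this is the code of the cell. Let $J$ be the union of the blocks of the cells in $A(\theta)$, so that $|J|\le d$. Identify $N$ with $\Z_n$. Put the members of $J$ first, in increasing order, and then the other students as they appear in the list $u(\theta),u(\theta)+1,\dots$. Run the serial dictatorship with this order. The jury consists of the first $a$ students together with their first choices.

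By Lemma~\ref{Lem:walk}(a), any profile that agrees with this jury leads to the same cube, the same order, and the same jury. So we have defined a jury mechanism of size $a$. It runs in polynomial time, since a lexicographic rank is a sum of at most $b|H|$ multinomial coefficients. Call a content $c$ \emph{mixed} if $\max_xc_x\le(1-\delta/2)a$.

\begin{lemma}\label{Lem:cyclic}
Let $c$ be mixed. In the cyclic jury mechanism, $e(c)\le6/w+2(d+1)/n$, and each student belongs to a fraction at most $3/w+(a+1)/n$ of the juries of content $c$.
\end{lemma}

\begin{proof}
Take a uniformly random sequence of content $c$. Cut its first $d$ terms into $5L$ blocks of length $b$, and let $\xi_1,\dots,\xi_{5L}$ be their codes. By (F1), $H$ splits into two groups that each account for a share at least $\delta/2$ of $c$. By (F2), with probability at least $1-10Le^{-\delta b/16}$ each block has at least $\delta b/4$ terms from each group. Condition on contents of the blocks with this property. The blocks are then independent and uniform over their rearrangements, and by (F3) each code is within total variation distance $|\Theta|2^{-\delta b/4}$ of uniform. Since $|\Theta|\le n^2$ and $5L\le n$, the distance between $(\xi_1,\dots,\xi_{5L})$ and a uniform element of $\Theta^{5L}$ is at most
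\[
\varepsilon:=n\left(2e^{-\delta b/16}+n^22^{-\delta b/4}\right)\le n^{-2}.
\]

Now draw a jury uniformly among those of content $c$. Fix a cube. It determines $J$ and the order of the students. The juries that lead to this cube correspond to the assignments of first choices to the first $a$ students under which the blocks in $J$ have the prescribed codes. There are $M(c)$ juries of content $c$ by Lemma~\ref{Lem:count}, and also $M(c)$ sequences of content $c$. Hence the probability of the cube equals the probability that $(\xi_1,\xi_2,\dots)$ begins with the prescribed codes, listed in any order we like. List them in the order in which the procedure in Lemma~\ref{Lem:walk}(b) first reads them. For two distinct complete runs of one procedure, neither list is an initial segment of the other, so the corresponding events are disjoint. If the $\xi$'s were uniform and independent, each cube would have the probability that it has for uniform $\theta$. Adding over the $L+1$ procedures, we conclude that the law of $(A,u)$ for our random jury is within distance $(L+1)\varepsilon\le1/n$ of its law for uniform $\theta$.

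It remains to examine uniform $\theta$. A given student $i$ is in $J$ with probability at most $3/w$. If $i\notin J$ and $k>d$, at least one value of $u$ puts her in position $k$. By Lemma~\ref{Lem:walk}(c), each such position has probability at least $(1-3/w)/n$. Her position is therefore within distance $3/w+d/n$ of uniform. Adding $1/n$ and doubling gives the bound on $e(c)$. If $i$ is a juror outside $J$, then $i\in\{u,\dots,u+a-1\}$, an event of probability $a/n$. This gives the second bound.
\end{proof}

Being a juror is worth no more than being among the first $q$ students. Thus, if nobody serves on more than a fraction $q/n$ of the juries, we can compensate those who serve less often with the other early positions. Doing this separately for each content makes the compensation independent of the prior.

\begin{lemma}\label{Lem:correct}
Consider a jury system of size $a\le q/2$ and a content $c$. Suppose that each student belongs to a fraction at most $q/n$ of the juries of content $c$. Then the orders of these juries can be chosen so that $e(c)\le2n^2/M(c)$.
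\end{lemma}

\begin{proof}
Let $\nu$ be uniform among the juries of content $c$. We claim that one can choose, for each $\nu$, a random set $Q\supseteq N_\nu$ of size $q$ so that each student is in $Q$ with overall probability $q/n$. The attainable vectors of probabilities form a compact convex set. By the separation theorem it is enough to show that for each $\lambda\in\mathbb R^N$,
\begin{equation}\label{Eq:sep}
\E\Big[\max_{Q\supseteq N_\nu,\ |Q|=q}\ \sum_{i\in Q}\lambda_i\Big]\geq\frac qn\sum_{i\in N}\lambda_i .
\end{equation}
Write $\lambda$ as a constant plus a nonnegative combination of the indicators of its upper level sets. Adding to $N_\nu$ the $q-a$ other students with the largest $\lambda_i$ is optimal for all these indicators at once. So it suffices to treat $\lambda=1_S$, for which the maximum is $\min\{|S|,\,q-|N_\nu\setminus S|\}$. If $|S|\geq q$, its expectation is at least $q-(n-|S|)q/n=|S|q/n$. If $|S|<q$, it is at least $\min\{|S|,q/2\}\geq|S|/2\geq|S|q/n$. This proves (\ref{Eq:sep}).

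Put $N_\nu$ first, then the rest of $Q$, and then the remaining students in uniformly random order. Each student occupies each position $k>q$ with probability $(1-q/n)/(n-q)=1/n$.

Consider all ways of assigning to each jury of content $c$ a lottery over the orders that begin with its members, subject to these at most $n^2$ linear equations. They form a nonempty polytope, defined by nonnegativity and at most $M(c)+n^2$ equations. A vertex has at most $M(c)+n^2$ positive coordinates, so at most $n^2$ of its lotteries are nondegenerate. Replace each of these by one order in its support. Each replacement changes $\sum_{k>q}|\pi_c(i,k)-1/n|$ by at most $2/M(c)$.
\end{proof}

We turn to the lower bounds. They rest on the observation that a jury system is hidden in every group strategy-proof mechanism. When all students agree on the two best schools, those admitted to these schools act as jurors.

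\begin{lemma}\label{Lem:lower}
Let $f$ be group strategy-proof and let $x,y$ be the two smallest schools. Let $R^0$ rank $x$ first and $y$ second, and let $R^1$ be obtained from $R^0$ by swapping $x$ and $y$. Let $P_p$ be the prior under which each student independently has preference $R^1$ with probability $p$ and $R^0$ otherwise. Then
\[
B(f,P_\delta)\geq\frac1{2+2\delta\bar q}-\frac{\bar q}n\qquad\text{and}\qquad\max_{\delta\le p\le3\delta}B(f,P_p)\geq e^{-18\delta\bar q}.
\]
\end{lemma}

\begin{proof}
Identify the relevant profiles with vectors $s\in\{0,1\}^N$. Let $W(s)$ be the set of the $\bar q$ students assigned to $x$ or $y$. Suppose that $i\notin W(s)$ changes $s_i$. By strategy-proofness she still gets neither $x$ nor $y$. Since $R^0$ and $R^1$ rank the other schools alike, strategy-proofness at the two profiles implies that she keeps her school. No other student $j$ changes school either, for then $\{i,j\}$ could manipulate at one of the two profiles. Repeating the argument, $W(s')=W(s)$ whenever $s'=s$ on $W(s)$. So the sets $\{s':s'=s\text{ on }W(s)\}$ partition $\{0,1\}^N$ into classes that fix $\bar q$ coordinates each. Moreover, whether $i\in W(s)$ does not depend on $s_i$.

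Let $r_i(p):=P_p(i\in W(s))$. This is the probability that $i$ gets one of her top two schools, and $\sum_ir_i(p)=\bar q$. Draw $s$ and $s'$ independently from $P_\delta$. They lie in the same class with probability at most $(1-\delta)^{\bar q}\le1/(1+\delta\bar q)$. Otherwise their classes are disjoint, so $s_i\neq s'_i$ for some $i\in W(s)\cap W(s')$. Therefore
\[
\frac{\delta\bar q}{1+\delta\bar q}\le\sum_{i\in N}2\delta(1-\delta)\,r_i(\delta)^2\le2\delta\bar q\max_ir_i(\delta).
\]
Since $\min_ir_i(\delta)\le\bar q/n$, the first bound follows.

For the second bound suppose first that $\bar q<n$. Take $i\in W(0,\dots,0)$ and $j\notin W(0,\dots,0)$, and let $h:=r_i-r_j$. By the polynomial identity in the proof of Lemma~\ref{Lem:count}, exactly $\binom{\bar q}k$ classes have $k$ of their fixed coordinates equal to one. Hence $h(p)=\sum_kh_k\binom{\bar q}kp^k(1-p)^{\bar q-k}$ with $|h_k|\le1$. Also $h(0)=1$, and $|h(p)|\le B(f,P_p)$ for $p\in[0,1]$. If $\bar q=n$, take $i$ assigned to $x$ and $j$ assigned to $y$ at $(0,\dots,0)$, and let $h(p)$ be the difference between their probabilities of getting their first choices. This polynomial has the same properties. In both cases $|h(p)|\le(1+2|p|)^{\bar q}$ for all complex $p$.

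Let $F(z):=h\big(2\delta+\delta(z+1/z)/2\big)$ for complex $z\neq0$, and let $\rho:=2+\sqrt3$. Then $\rho+\rho^{-1}=4$ and $\rho^2+\rho^{-2}=14$. So $F(-\rho)=h(0)=1$, and $|F|\le(1+18\delta)^{\bar q}$ on the circle $|z|=\rho^2$. On the unit circle the argument of $h$ ranges over $[\delta,3\delta]$. Hadamard's three-circle theorem gives
\[
1\le\max_{|z|=\rho}|F(z)|^2\le\max_{|z|=1}|F(z)|\cdot\max_{|z|=\rho^2}|F(z)|\le e^{18\delta\bar q}\max_{\delta\le p\le3\delta}B(f,P_p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Since $\delta\le1/4$, we have $P_p\in\Pcal_\delta$ for $p\in[\delta,3\delta]$. So (iii) follows from Lemma~\ref{Lem:lower}.

For (i) and (ii) we use jury mechanisms, which are efficient and group strategy-proof by Lemma~\ref{Lem:gsp}. By convexity we may assume that $P$ is of one of the two kinds that generate $\Pcal_\delta$. By (F1) and (F2), the first choices of students $1,\dots,a$ have a mixed content with probability at least $1-2e^{-\delta a/8}$. For a jury mechanism of size $a$, Lemma~\ref{Lem:count} then gives
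\begin{equation}\label{Eq:final}
D(f,P)\le4e^{-\delta a/8}+\max_{c\text{ mixed}}e(c).
\end{equation}

(i) If no $w$ is admissible, the claimed bound exceeds one for large $C$, and a serial dictatorship will do. Otherwise use the cyclic jury mechanism with the largest admissible $w$. Since $a\geq b$, the first term in (\ref{Eq:final}) is at most $1/n$. By Lemma~\ref{Lem:cyclic}, $D(f,P)\le6/w+5d/n$. Now $w$ is at least half the right side of (\ref{Eq:adm}), and $d/n\le\ln n/\sqrt{\delta n}$ by (\ref{Eq:d}) and (\ref{Eq:adm}). This proves (i).

(ii) Let $w:=\lceil8n/q\rceil\le9n/q$. If $\delta q^2\geq Cn\ln^2n$ and $C$ is large, then $w$ is admissible and $q\geq8$. Take the jury system of the cyclic jury mechanism. We have $3/w+(a+1)/n\le q/n$, so by Lemma~\ref{Lem:cyclic} we can apply Lemma~\ref{Lem:correct} to each mixed content. Keep the original orders for the other contents. By (F1) and (F3), $M(c)\geq2^{\delta a/2}$ for mixed $c$. Thus (\ref{Eq:final}) gives
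\[
D(f,P)\le4e^{-\delta a/8}+2n^22^{-\delta a/2}\le6n^2e^{-\delta q/24}.
\]
Since $\delta q\geq C\ln^2n$, this is at most $e^{-\delta q/30}$ for large $C$.
\end{proof}

Lemma~\ref{Lem:count} is not available when students have different distributions. In its place we show that moving a few students to the front of a random order rarely affects any given other student, whatever the preferences are.

\begin{lemma}\label{Lem:front}
Fix a profile $R$, a set $J$ of at most $d\le q$ students, and $i\notin J$. Let $\sigma$ be a uniformly random order, and let $\sigma^J$ be obtained from it by moving $J$ to the front. Then $SD_\sigma(R)_i\neq SD_{\sigma^J}(R)_i$ with probability at most $d\kappa$.
\end{lemma}

\begin{proof}
The \emph{load} of a school is its number of occupied seats. Suppose that the same student chooses under two load vectors $\ell\le\ell'$. If she takes $x$ under $\ell$, then under $\ell'$ either $x$ is full or she takes it too. So the inequality is preserved. It follows that inserting additional students into a sequence of choosers never lowers a load, and raises each load by at most the number of students inserted.

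Run the serial dictatorship on $U:=N\setminus(J\cup\{i\})$ alone, in the order induced by $\sigma$. Let $\ell_x(t)$ be the load of $x$ after $t$ students. The number $T$ of members of $U$ who precede $i$ is uniform on $\{0,\dots,|U|\}$ and independent of the order of $U$. Under both $\sigma$ and $\sigma^J$, the load of $x$ at $i$'s turn lies between $\ell_x(T)$ and $\ell_x(T)+d$. Hence the same schools are open to her under both orders unless $q_x-d\le\ell_x(T)\le q_x-1$ for some $x$. It is enough to show that $\Pr(\ell_x(T)=k)$ is nonincreasing in $k\in\{0,\dots,q_x-1\}$, since then the last $d$ of these probabilities add up to at most $d/q_x$.

Let $G_k:=|\{t:\ell_x(t)=k\}|$, so that $\Pr(\ell_x(T)=k)=\E[G_k]/(|U|+1)$. Fix $k$ with $k+1<q_x$, and an integer $g\geq0$. An order of $U$ with $G_{k+1}>g$ can be written as a concatenation $S_1S_2S_3S_4$, where $S_1$ is the shortest initial segment that gives $x$ load $k$, $S_1S_2$ is the shortest that gives it load $k+1$, and $S_3$ consists of $g$ students who do not take $x$. Since $x$ is open to them, each member of $S_3$ takes a school that she prefers to $x$. In the order $S_1S_3S_2S_4$ that school is still open to her, by the first paragraph, so again she does not take $x$. Thus the new order has $G_k>g$.

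This map is injective. From the new order we recover $S_1$ as the shortest initial segment with load $k$, and $S_3$ as the next $g$ students. After deleting $S_3$ we recover $S_1S_2$ as the shortest initial segment with load $k+1$. Hence $\Pr(G_{k+1}>g)\le\Pr(G_k>g)$, and summing over $g$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:indep}]
Let $w:=\lfloor10^{-5}\sqrt{\delta/\kappa}/\ln n\rfloor$. If $w<2$ the claim is trivial for large $C$, so assume that $w\geq2$. Define $L$, $b$, and $d$ as before. By (\ref{Eq:d}), $wd\le1/\kappa\le q$. Thus $d\le q$, $d\kappa\le1/w$, and we can assign disjoint blocks of $b$ students to the cells.

A \emph{box} is a set $\prod_jF_j\subseteq\Rcal^N$ in which each $F_j$ is either a single preference or a pair of preferences with different first choices. We endow it with the uniform distribution. There are at most $(|H|!)^{2n}\le e^{2n^3}$ boxes. A box is \emph{wide} if each block has at least $50\ln n$ students whose $F_j$ is a pair. On a wide box, the first choices of each block are uniform on a set of at least $n^{30}$ sequences. We make two random choices, and show that some realization of them works for all wide boxes. Both steps use the inequality of \citet{Hoeffding63}: a sum of independent variables with values in intervals $[0,\alpha_k]$ deviates from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2/\sum_k\alpha_k^2)$.

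First, compute the codes of the blocks by a uniformly random function from $H^b$ to $\Theta$. Fix a wide box, a block, and $E\subseteq\Theta$. Except with probability $2\exp(-2n^{26})$ over the function, the probability that the code lies in $E$ is within $n^{-2}$ of $|E|/|\Theta|$. There are at most $e^{2n^3}n2^{n^2}$ such triples, so some function works for all of them. Fix it. Blocks are independent, so on each wide box $\theta$ is within distance $1/n$ of uniform. Let the jury be the union $J$ of the blocks of the cells in $A(\theta)$, with their first choices. By Lemma~\ref{Lem:walk} this is a jury system. On a wide box each student is a juror with probability at most $3/w+1/n$. Each jury contains a block, so it has probability at most $n^{-30}$.

Second, independently for each jury, order the other students uniformly at random. Let $f$ be the resulting jury mechanism. Fix a wide box, a student $i$, and $X\subseteq H$. The probability on this box that $f(R)_i\in X$ is a sum of independent contributions, one for each jury, and each lies between zero and the probability of that jury. Except with probability $2\exp(-2n^{28})$ over the orders, the sum is within $1/n$ of its mean. By Lemma~\ref{Lem:front}, applied at each profile at which $i\notin J$, the mean is within $3/w+1/n+d\kappa$ of the probability that $RSD(R)_i\in X$. There are at most $e^{2n^3}n2^n$ such triples. So we can fix the orders in such a way that, on each wide box and for each $i$, the laws of $f(R)_i$ and $RSD(R)_i$ are within distance $4/w+2/n$. By Lemma~\ref{Lem:gsp}, $f$ is efficient and group strategy-proof.

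By convexity it remains to consider a product $P$ of $\delta$-diverse distributions. By (F1), each factor can be written as $\delta P'+\delta P''+(1-2\delta)P'''$, where the first choices under $P'$ and $P''$ lie in disjoint groups of schools. With probability $2\delta$, let $F_j$ consist of one draw from $P'$ and one from $P''$. Otherwise let it consist of one draw from $P'''$. Doing this independently for all students represents $P$ as a mixture of boxes. By (F2), with probability at least $1-ne^{-\delta b/4}\geq1-1/n$, each block has at least $\delta b\geq100\ln n$ pairs. Such a box remains wide when we also condition on $R_i$. Averaging over the box and over $R_i$ gives $D(f,P)\le4/w+3/n\le7/w$, which is the required bound.
\end{proof}

We close with three examples. The first shows that a jury mechanism need not grant any property rights. Say that student $i$ \emph{owns} a seat at $x$ if she is assigned to $x$ whenever she ranks it first.

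\begin{example}\label{Ex:jury}
There are six students, and two schools $x$ and $y$ with three seats each. The first choices of students $1,2,3$ match exactly one of the patterns
\[
(x,x,x),\quad(y,y,y),\quad(x,y,*),\quad(*,x,y),\quad(y,*,x),
\]
where $*$ marks a student who is not a juror. This is the standard example of a subcube partition that does not come from a decision tree. Put the jurors first, then students $4,5,6$, and then the starred student. Students $4,5,6$ cannot get $x$ under the first pattern, or $y$ under the second. A starred student cannot get a school that $4,5,6$ all rank first. So nobody owns a seat. $\triangle$
\end{example}

The second shows that mechanisms with owners cannot attain our bounds.

\begin{example}
Under TTC with any priorities, the student with the top priority at the smallest school $x$ owns a seat there. Suppose that preferences are i.i.d.\ and that $x$ is ranked first with probability $1-\delta$. The owner gets her first choice with probability at least $1-\delta$, and the average student with probability at most $q/n+\delta$. So the imbalance is at least $1-2\delta-q/n$.

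Now take the uniform prior and two schools of sizes $n/3$ and $2n/3$. With probability tending to one, about half of the students prefer each school, and efficiency then admits to the larger school all who prefer it. The owner gets her first choice with probability $1-o(1)$, and the average student with probability $5/6+o(1)$. So the imbalance of TTC is at least $1/6-o(1)$. For large $n$, Theorem~\ref{Th:main}(ii) with $\delta=1/4$ gives a mechanism with imbalance at most $2e^{-n/360}$. $\triangle$
\end{example}

The third shows that some error must be allowed even for the uniform prior.

\begin{example}
There are four students, and two schools with one and three seats. If $k$ students prefer the small school, an efficient matching gives exactly $|k-1|$ students their second choice. The total over all profiles is $\sum_k\binom4k|k-1|=18$, which is not a multiple of four. So no efficient mechanism is exactly balanced. $\triangle$
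\end{example}

\section{Concluding remarks}\label{Sec:concl}

In house allocation, balancedness singles out TTC, and it cannot be maintained when houses may differ in popularity. With large schools the picture is different. A designer who knows only a lower bound on the diversity of first choices can dispense with the lottery, keep exact efficiency and group strategy-proofness, and change each student's prospects by an exponentially small amount. The school size at which this becomes possible is $\sqrt n$, up to a logarithmic factor. With equal capacities, this is the point at which the number of seats per school overtakes the number of schools.

Like balancedness itself, our guarantees concern students who do not yet know the others' preferences. Incentives and efficiency need no such qualification. The bounds are asymptotic and the constants are large. The mechanism in Theorem~\ref{Th:main}(i) is explicit, whereas those in Theorems~\ref{Th:main}(ii) and~\ref{Th:indep} use tables of exponential size.

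We have identified optimal rates, and not an exactly optimal mechanism for each market. It remains to remove the logarithmic factors, and to find the right rate when one school is far smaller than all the others. It is also open whether Theorem~\ref{Th:main}(iii) has a counterpart for efficient mechanisms that are only individually strategy-proof.

\end{document}
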